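\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\K}{{\widetilde K}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\vs}{\varsigma}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\Iblack}{\I_{\bullet}}
\newcommand{\Iwhite}{\I_{\circ}}
\newcommand{\Isplit}{\Iwhite^{\mathrm{split}}}
\newcommand{\wblack}{{w_\bullet}}
\newcommand{\texti}{\texorpdfstring{$\imath$}{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the {\texti}Serre and Serre-Lusztig relations]{An elementary proof of the {\texti}Serre and Serre-Lusztig relations for {\texti}quantum groups}
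\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the {\texti}Serre relations, the Serre-Lusztig relations of minimal degree, and Carlini's extension of them to mixed products from the eigenvalues of a $2\times 2$ matrix and a Pascal-type rule for the {\texti}-divided powers. The argument uses only the definition of the {\texti}-divided powers. It needs neither their PBW expansion nor their comultiplication, and it treats both parities at once.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Satake diagram $(\I=\Iwhite\cup\Iblack,\tau)$ determines a coideal subalgebra $\U^\imath_\vs$ of the quantum group $\U$, called an {\texti}quantum group \cite{Let99,Ko14}. Its generators $B_i$, for $i\in\Iwhite$, obey inhomogeneous versions of the $q$-Serre relations. When $i$ is fixed by $\tau$ and by $\wblack$, Chen, Lu, and Wang \cite{CLW21} found that all the lower order terms are absorbed by the {\texti}-divided powers $B_{i,\overline p}^{(n)}$ of \cite{BW18,BeW18}. The resulting {\texti}Serre relations were extended to Serre-Lusztig relations in \cite{CLW21b}, and from there to all $\tau$-fixed $i\in\Iwhite$ in \cite{CLLW22}. Relations written with continuous $q$-Hermite polynomials were obtained by star product methods in \cite{CKY21,KY21}.

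The most general minimal degree relation of this kind for $\tau i=i=\wblack i$ is due to Carlini \cite[Theorem 4.5]{Car23}. For $j_1,\dots,j_k\in\Iwhite\setminus\{i\}$ and $m=-(a_{ij_1}+\dots+a_{ij_k})$, it reads
\begin{equation}\label{eq:intro}
\sum_{r+s=m+1}(-1)^r B_{i,\overline m}^{(s)}\,B_{j_1}\cdots B_{j_k}\,B_{i,\overline 0}^{(r)}=0 .
\end{equation}
The case $k=1$ is the {\texti}Serre relation, and the case $j_1=\dots=j_k$ is the Serre-Lusztig relation of minimal degree.

The proofs in \cite{CLW21,CLW21b} expand the {\texti}-divided powers in a PBW basis and reduce to identities for a $q$-binomial sum in six variables. Carlini's proof is much shorter, but it starts from three substantial results: the PBW expansion \cite[Proposition 2.7]{BeW18}, the comultiplication formulas \cite[Theorems 4.2, 5.1]{CW23}, and the annihilation theorems \cite[Theorems 2.10, 3.6]{BeW18}. The first two are combined, through a calculation with the antipode, into a new comultiplication formula, which identifies \eqref{eq:intro} with an adjoint action.

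Our aim is to prove \eqref{eq:intro} with none of these ingredients. Apart from the definitions, we use only Gauss's binomial formula and the basic representation theory of quantum $\mathfrak{sl}_2$. Normalize $B_i$ to an element $C$, and write $K=\K_i$. The left side of \eqref{eq:intro} is a polynomial $Q(x,y)$, evaluated at left and right multiplication by $C$ and applied to $B_{j_1}\cdots B_{j_k}$. If right multiplication is treated as a scalar $y$, then left multiplication becomes the adjoint action of $C+yK^{-1}$. Thus it suffices to show that $Q(C+yK^{-1},y)$ vanishes on the $m$th tensor power of the two-dimensional module. When $y$ is a quantum integer, a $2\times2$ matrix gives the eigenvalues of $C+yK^{-1}$, and a Pascal-type rule shows that they are roots of $Q(x,y)$.

Several of the ideas have earlier sources. From \cite{Car23} we take the observation that the two summands of $B_j$ generate simple modules under an adjoint action, and the treatment of products by tensor products. The spectrum of $C+yK^{-1}$ goes back to Koornwinder \cite{Koo93}, and its behavior on tensor products appears in \cite{KV98}. The Pascal-type rule is a lowering formula for the Askey-Wilson operator, of the kind used in $q$-Taylor theorems \cite{IS03}. For the $q$-Onsager algebra, Baseilhac and Vu \cite{BV14} obtained higher order relations on tridiagonal pairs from eigenvalues, and Terwilliger \cite{Ter18} proved them in general by working with polynomials in left and right multiplication. Our contribution is the passage through Propositions~\ref{prop:zeros} and~\ref{prop:matrix}, which replaces all computation with {\texti}-divided powers inside $\U$ by a computation with scalars. The comultiplication formula of \cite{Car23} is bypassed, and we do not reprove it.

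Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:reform} we locate zeros of $Q$ and turn the relations into a matrix identity. Section~\ref{sec:proof} verifies that identity and derives the relations.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Quantum groups.}
We follow the conventions of \cite{Lus93,Car23}. Let $\U$ be the quantum group over $\C(q)$ attached to an $X$-regular and $Y$-regular root datum of type $(\I,\cdot)$, with generators $E_j,F_j,K_h$. Put $a_{ij}=2\frac{i\cdot j}{i\cdot i}$, $q_i=q^{i\cdot i/2}$, and $\K_i=K_{h_i}^{i\cdot i/2}$. Let $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ for $n\in\Z$, and let $E_i^{(n)}=E_i^n/[n]_i^!$ and $F_i^{(n)}=F_i^n/[n]_i^!$. Then
\begin{gather*}
\K_iE_j\K_i^{-1}=q^{i\cdot j}E_j,\qquad \K_iF_j\K_i^{-1}=q^{-i\cdot j}F_j,\qquad
[E_i,F_j]=\delta_{ij}\frac{\K_i-\K_i^{-1}}{q_i-q_i^{-1}},\\
\sum_{r+s=1-a_{ij}}(-1)^rE_i^{(s)}E_jE_i^{(r)}=0=\sum_{r+s=1-a_{ij}}(-1)^rF_i^{(s)}F_jF_i^{(r)}\qquad(i\ne j).
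\end{gather*}
The Hopf structure is the one in which the $K_h$ are grouplike and
\[
\Delta(E_i)=E_i\otimes1+\K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes\K_i^{-1}+1\otimes F_i .
\]
Its antipode $S$ satisfies $S^{-1}(E_i)=-E_i\K_i^{-1}$ and $S^{-1}(F_i)=-\K_iF_i$.

\medskip
\paragraph{\bf The {\texti}quantum groups.}
Let $(\I=\Iwhite\cup\Iblack,\tau)$ be admissible \cite[Definition 2.3]{Ko14}. Write $\wblack$ for the longest element of the Weyl group of $\Iblack$, and $T_\wblack$ for the algebra automorphism $T''_{\wblack,+1}$ of \cite[Ch.~37]{Lus93}. Given parameters $\vs_j\in\C(q)^\times$, the generators of $\U^\imath_\vs\subset\U$ that concern us are
\[
B_j=F_j+\vs_jT_\wblack(E_{\tau j})\K_j^{-1}\qquad(j\in\Iwhite).
\]
Let $\Isplit=\{i\in\Iwhite:\tau i=i=\wblack i\}$. \emph{Throughout the paper we fix $i\in\Isplit$} and abbreviate
\[
E=E_i,\quad F=F_i,\quad K=\K_i,\quad v=q_i,\quad [n]=[n]_i .
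\]
For $k\in\Iblack$ we have $\wblack h_k=-h_{k'}$ with $k'\in\Iblack$, so $a_{ki}=-a_{k'i}$. Both Cartan integers are nonpositive, hence zero. Therefore $T_\wblack$ fixes $E$, $F$, and $K$, and $B_i=F+\vs_iEK^{-1}$.

Identities in $\U$ may be checked after extending scalars, so we work over a field $\kk\supset\C(q)$ containing an element $z$ with $z^2=q_i\vs_i$. Set $C=z^{-1}B_i$. Then
\begin{equation}\label{eq:DeltaC}
\Delta(C)=C\otimes K^{-1}+1\otimes C,\qquad S^{-1}(C)=-KC .
\end{equation}
The {\texti}-divided powers are, by definition, $B_{i,\overline p}^{(n)}=z^nP_{n,\overline p}(C)$, where
\begin{equation}\label{eq:P}
\begin{aligned}
[2k]^!\,P_{2k,\overline0}&=\prod_{t=1}^k(x^2-[2t-2]^2), &
[2k+1]^!\,P_{2k+1,\overline0}&=x\prod_{t=1}^k(x^2-[2t]^2),\\
[2k]^!\,P_{2k,\overline1}&=\prod_{t=1}^k(x^2-[2t-1]^2), &
[2k+1]^!\,P_{2k+1,\overline1}&=x\prod_{t=1}^k(x^2-[2t-1]^2).
\end{aligned}
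\end{equation}

\medskip
\paragraph{\bf Rank one.}
Let $\U_i\cong\U_v(\mathfrak{sl}_2)$ be the Hopf subalgebra generated by $E,F,K^{\pm1}$. Let $L(d)$ be its simple module of highest weight $v^d$, and put $V=L(1)$. We use two textbook facts, for $d\geq0$; see \cite[Ch.~2]{Jan96}.
\begin{enumerate}
\item[(A)] A nonzero vector of weight $v^d$ killed by $E$ and $F^{d+1}$ generates a copy of $L(d)$. So does a nonzero vector of weight $v^{-d}$ killed by $F$ and $E^{d+1}$.
\item[(B)] $L(d)$ is a direct summand of $V^{\otimes d}$, where $V^{\otimes0}$ is the trivial module.
\end{enumerate}
Finally, put $\Lambda_d=\{-d,-d+2,\dots,d\}$. Gauss's binomial formula states that, for commuting $x$ and $y$,
\begin{equation}\label{eq:gauss}
\prod_{l\in\Lambda_d}(x-v^ly)=[d+1]^!\sum_{r+s=d+1}(-1)^r\frac{x^s}{[s]^!}\frac{y^r}{[r]^!}.
\end{equation}

\section{Reduction of the relations to a matrix identity}\label{sec:reform}

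\subsection{A Pascal-type rule for {\texti}-divided powers}

We evaluate the polynomials \eqref{eq:P} at quantum integers of the matching parity. For $a\in\Z$, put
\[
\phi_n(a)=P_{n,\overline a}([a])\quad(n\ge0),\qquad \phi_{-1}(a)=0 .
\]

\begin{lemma}\label{lem:pascal}
We have $\phi_n(a)=0$ if $0\le a<n$. Moreover, for all $n\ge0$ and $a\in\Z$,
\begin{equation}\label{eq:pascal}
\phi_n(a+1)-\phi_n(a-1)=(v^a+v^{-a})\,\phi_{n-1}(a).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_n(a)=[a+n-1][a+n-3]\cdots[a-n+1]$, a product of $n$ factors. Since $[a]^2-[l]^2=[a+l][a-l]$, the definition \eqref{eq:P} gives
\[
[n]^!\,\phi_n(a)=
\begin{cases}
\pi_n(a)&\text{if $a+n$ is odd},\\
[a]\,\pi_{n-1}(a)&\text{if $a+n$ is even and $n\ge1$}.
\end{cases}
\]
If $0\le a<n$, one of the factors is $[0]$. This proves the first claim.

For $n\le1$, equation \eqref{eq:pascal} is immediate from $\phi_0=1$ and $\phi_1(a)=[a]$. Let $n\ge2$, and note that $\pi_n(a\pm1)=[a\pm n]\,\pi_{n-1}(a)$. If $a+n$ is even, all three terms of \eqref{eq:pascal} are given by the first case above. Removing the common factor $\pi_{n-1}(a)/[n]^!$ leaves
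\[
[a+n]-[a-n]=(v^a+v^{-a})[n].
\]
If $a+n$ is odd, all three are given by the second case. Removing $\pi_{n-2}(a)/[n]^!$ leaves
\[
[a+1][a+n-1]-[a-1][a-n+1]=(v^a+v^{-a})[a][n].
\]
Both identities hold by the definition of the quantum integers.
\end{proof}

The polynomial underlying the relations is
\[
Q_{m,\overline p}(x,y)=\sum_{r+s=m+1}(-1)^rP_{s,\overline{p+m}}(x)\,P_{r,\overline p}(y)\qquad(m\ge0).
\]

\begin{proposition}\label{prop:zeros}
If $a,b\in\Z$ and $a-b\in\Lambda_m$, then $Q_{m,\overline b}([a],[b])=0$.
\end{proposition}

\begin{proof}
Put $\Phi_m(a,b)=\sum_{r+s=m+1}(-1)^r\phi_s(a)\phi_r(b)$. We must show that $\Phi_m$ vanishes on the strip $\Sigma_m=\{(a,b)\in\Z^2:a-b\in\Lambda_m\}$. We use induction on $m$, starting from $\Phi_0(a,b)=[a]-[b]$.

Let $m\ge1$. By \eqref{eq:pascal},
\begin{align*}
\Phi_m(a+1,b)-\Phi_m(a-1,b)&=(v^a+v^{-a})\,\Phi_{m-1}(a,b),\\
\Phi_m(a,b+1)-\Phi_m(a,b-1)&=-(v^b+v^{-b})\,\Phi_{m-1}(a,b).
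\end{align*}
The midpoint of a horizontal or vertical step of length $2$ within $\Sigma_m$ lies in $\Sigma_{m-1}$, so such a step does not change $\Phi_m$. Horizontal steps connect all points of $\Sigma_m$ with a given $b$, and the step from $(b+m,b)$ to $(b+m,b+2)$ connects row $b$ to row $b+2$. It therefore suffices to treat the points $(a,b)=(m,0)$ and $(m-1,1)$. There $a,b\ge0$ and $a+b<r+s$, so each term of $\Phi_m(a,b)$ has $a<s$ or $b<r$. Each term is thus zero by Lemma~\ref{lem:pascal}.
\end{proof}

\subsection{The adjoint action}

We let $\U_i$ act on $\U$ by the adjoint action for the \emph{opposite} comultiplication. In Sweedler notation, $g\act u=\sum g_{(2)}\,u\,S^{-1}(g_{(1)})$. Explicitly,
\[
K\act u=KuK^{-1},\qquad E\act u=(Eu-uE)K^{-1},\qquad F\act u=Fu-K^{-1}uKF .
\]
As for any adjoint action, there is a Leibniz rule; here it reads
\begin{equation}\label{eq:leibniz}
g\act(uu')=\sum(g_{(2)}\act u)(g_{(1)}\act u').
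\end{equation}
Let $\cF_m\subset\U$ be the sum of the images of all $\U_i$-module homomorphisms $V^{\otimes m}\to\U$. The next lemma adapts an argument of \cite[\S4]{Car23}. With our choice of action, $B_j$ itself lies in a finite-dimensional submodule, and no twist by $\K_j$ is needed.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item We have $1\in\cF_0$ and $\cF_m\cF_n\subset\cF_{m+n}$.
\item We have $B_j\in\cF_{-a_{ij}}$ for all $j\in\Iwhite\setminus\{i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $1$ spans a trivial submodule. If $\psi:V^{\otimes m}\to\U$ and $\psi':V^{\otimes n}\to\U$ are homomorphisms, then so is $w'\otimes w\mapsto\psi(w)\psi'(w')$, by \eqref{eq:leibniz}.

(2) Put $d=-a_{ij}$ and $G=T_\wblack(E_{\tau j})$. By (B), it is enough to check that $F_j$ and $G\K_j^{-1}$ satisfy the hypotheses of (A).

The vector $F_j$ has weight $v^d$, and $E\act F_j=0$. On a vector $u$ of weight $v^l$ we have $F\act u=Fu-v^{-l}uF$. Hence \eqref{eq:gauss}, applied to left and right multiplication by $F$, gives
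\[
F^{d+1}\act F_j=[d+1]^!\sum_{r+s=d+1}(-1)^rF^{(s)}F_jF^{(r)}=0 .
\]

Since $\tau j\ne i$, $a_{i,\tau j}=-d$, and $T_\wblack$ fixes $\U_i$, the element $G$ inherits from $E_{\tau j}$ the relations $KGK^{-1}=v^{-d}G$ and $FG=GF$, and the $q$-Serre relation with $E$. So $G\K_j^{-1}$ has weight $v^{-d}$, and
\[
F\act(G\K_j^{-1})=FG\K_j^{-1}-v^dG\K_j^{-1}F=(FG-GF)\K_j^{-1}=0 .
\]
For any $u\in\U$ and $t\ge0$, we have
\[
E\act(u\K_j^{-1}K^{-t})=(Eu-v^{d-2t}uE)\,\K_j^{-1}K^{-t-1}.
\]
Using this for $t=0,\dots,d$ and applying \eqref{eq:gauss}, we get
\[
E^{d+1}\act(G\K_j^{-1})=[d+1]^!\sum_{r+s=d+1}(-1)^rE^{(s)}GE^{(r)}\,\K_j^{-1}K^{-d-1}=0 .\qedhere
\]
\end{proof}

\subsection{Right multiplication as a scalar}

Let $\mathsf L$ and $\mathsf R$ be the commuting operators of left and right multiplication by $C$ on $\U$.

\begin{proposition}\label{prop:matrix}
Let $Q\in\kk[x,y]$. If $Q(C+\lambda K^{-1},\lambda)$ annihilates $V^{\otimes m}$ for infinitely many $\lambda\in\kk$, then $Q(\mathsf L,\mathsf R)$ annihilates $\cF_m$.
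\end{proposition}

\begin{proof}
By \eqref{eq:DeltaC}, $C\act u=Cu-K^{-1}uKC$. Equivalently,
\begin{equation}\label{eq:key}
Cu=C\act u+(K^{-1}\act u)\,C\qquad(u\in\U).
\end{equation}
Given a homomorphism $\psi:V^{\otimes m}\to\U$, define a linear map
\[
\Psi:V^{\otimes m}[y]\to\U,\qquad wy^t\mapsto\psi(w)C^t .
\]
It intertwines $y$ with $\mathsf R$, and by \eqref{eq:key} it intertwines $C+yK^{-1}$ with $\mathsf L$. Hence
\[
Q(\mathsf L,\mathsf R)\,\psi(w)=\Psi\big(Q(C+yK^{-1},y)\,w\big)\qquad(w\in V^{\otimes m}).
\]
The argument of $\Psi$ is a polynomial in $y$ with infinitely many roots, so it is zero.
\end{proof}

\section{Proof of the {\texti}Serre and Serre-Lusztig relations}\label{sec:proof}

It remains to diagonalize $C+\lambda K^{-1}$ for enough values of $\lambda$.

\begin{lemma}[cf.~\cite{Koo93,KV98}]\label{lem:eigen}
For $b\in\Z$, the element $C+[b]K^{-1}$ is diagonalizable on $V^{\otimes m}$, and each of its eigenvalues has the form $[a]$ with $a-b\in\Lambda_m$.
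\end{lemma}

\begin{proof}
Let $e$ be a highest weight vector of $V$. In the basis $e,\,z^{-1}Fe$, the element $C+[a]K^{-1}$ acts on $V$ by
\[
\begin{pmatrix}v^{-1}[a]&1\\1&v[a]\end{pmatrix}.
\]
This matrix has trace $[a+1]+[a-1]$ and determinant $[a]^2-1=[a+1][a-1]$. So it has the two distinct eigenvalues $[a\pm1]$.

We now induct on $m$; for $m=0$ the operator is the scalar $[b]$. By \eqref{eq:DeltaC},
\[
\Delta(C+[b]K^{-1})=(C+[b]K^{-1})\otimes K^{-1}+1\otimes C .
\]
Thus, if $w\in V^{\otimes(m-1)}$ is an eigenvector with eigenvalue $[a]$, then $C+[b]K^{-1}$ acts on $w\otimes V$ by the matrix above. This completes the induction.
\end{proof}

\begin{proposition}\label{prop:main}
For $m\ge0$, $u\in\cF_m$, and $\overline p\in\{\overline0,\overline1\}$,
\[
\sum_{r+s=m+1}(-1)^rB_{i,\overline{p+m}}^{(s)}\,u\,B_{i,\overline p}^{(r)}=0 .
\]
\end{proposition}

\begin{proof}
The sum equals $z^{m+1}Q_{m,\overline p}(\mathsf L,\mathsf R)\,u$. By Lemma~\ref{lem:eigen} and Proposition~\ref{prop:zeros}, the element $Q_{m,\overline p}(C+[b]K^{-1},[b])$ annihilates $V^{\otimes m}$ for every integer $b$ of parity $\overline p$. These $[b]$ are pairwise distinct, so Proposition~\ref{prop:matrix} applies.
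\end{proof}

\begin{theorem}[{\texti}Serre relations]\label{thm:serre}
Let $i\in\Isplit$, $j\in\Iwhite\setminus\{i\}$, and $\overline p\in\{\overline0,\overline1\}$. Then
\[
\sum_{r+s=1-a_{ij}}(-1)^rB_{i,\overline{p+a_{ij}}}^{(s)}\,B_j\,B_{i,\overline p}^{(r)}=0 .
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:F}(2) with Proposition~\ref{prop:main}.
\end{proof}

Products require no further work.

\begin{theorem}[Serre-Lusztig relations of minimal degree, mixed form]\label{thm:mixed}
Let $i\in\Isplit$, $k\ge0$, $j_1,\dots,j_k\in\Iwhite\setminus\{i\}$, and $\overline p\in\{\overline0,\overline1\}$. Put $m=-\sum_{t=1}^ka_{ij_t}$. Then
\[
\sum_{r+s=m+1}(-1)^rB_{i,\overline{p+m}}^{(s)}\,B_{j_1}\cdots B_{j_k}\,B_{i,\overline p}^{(r)}=0 .
\]
In particular, for $j\in\Iwhite\setminus\{i\}$ and $n\ge0$,
\[
\sum_{r+s=1-na_{ij}}(-1)^rB_{i,\overline{p+na_{ij}}}^{(s)}\,B_j^n\,B_{i,\overline p}^{(r)}=0 .
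\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:F}, $B_{j_1}\cdots B_{j_k}\in\cF_m$. Apply Proposition~\ref{prop:main}.
\end{proof}

For $\overline p=\overline0$, Theorems~\ref{thm:serre} and~\ref{thm:mixed} are \cite[Theorems 4.2, 4.4, 4.5]{Car23}. We close with two by-products.

\begin{remark}
The trivial module is a summand of $V\otimes V$, so $1\in\cF_2$ and hence $\cF_m\subset\cF_{m+2}$. The first identity of Theorem~\ref{thm:mixed} therefore remains true with $m$ replaced by $m+2t$, for any $t\ge0$. For $j_1=\dots=j_k$, these are the non-standard Serre-Lusztig relations of \cite[Theorem B]{CLW21b} in $\U^\imath_\vs$.
\end{remark}

\begin{remark}
For $b$ of parity $\overline p$, Proposition~\ref{prop:zeros} lists all $m+1$ roots of the monic polynomial $[m+1]^!\,Q_{m,\overline p}(x,[b])$. Pairing the roots $[b+l]$ and $[b-l]$, and letting $b$ vary, we find
\[
[m+1]^!\,Q_{m,\overline p}(x,y)=(x-y)^{\varepsilon}\prod_{0<l\in\Lambda_m}\big(x^2-(v^l+v^{-l})xy+y^2-[l]^2\big),
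\]
where $\varepsilon=1$ for even $m$ and $\varepsilon=0$ for odd $m$. In particular, $Q_{m,\overline p}$ does not depend on $\overline p$. For even $m$ this is, up to normalization, the product of operators that appears in the higher order $q$-Dolan/Grady relations of \cite{BV14,Ter18}.
\end{remark}

\end{document}
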